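\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\biCat}{biCat}
\DeclareMathOperator{\biNar}{biNar}
\DeclareMathOperator{\Bax}{Bax}
\newcommand{\br}[1]{{\langle #1\rangle}}
\newcommand{\pidown}{\pi_\downarrow}
\newcommand{\piup}{\pi^\uparrow}
\newcommand{\oA}{\mathsf A}\newcommand{\oD}{\mathsf D}
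\newcommand{\oI}{\mathsf I}\newcommand{\oL}{\mathsf L}
\newcommand{\oM}{\mathsf M}\newcommand{\oN}{\mathsf N}
\newcommand{\oP}{\mathsf P}\newcommand{\oQ}{\mathsf Q}
\newcommand{\oU}{\mathsf U}

\title{Coxeter-biCatalan combinatorics for arbitrary Coxeter elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Barnard and Reading proved that, for a bipartite Coxeter element, the problems of counting twin sortable elements, nonnesting partitions, clusters and noncrossing partitions have a common answer, the biCatalan number.
We extend their theorem, and its refinement by descents, to every Coxeter element.
The common answer is smallest exactly in the bipartite case.
We also determine where it is largest, obtaining a Baxter number for each finite Coxeter group, and we find the biNarayana numbers of type D.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
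\tableofcontents

\section{Introduction}
This paper is about counting ``twin'' Coxeter-Catalan objects.
Let $W$ be a finite Coxeter group with a Coxeter element $c$.
The main theorem of Barnard and Reading \cite[Theorems~1.1--1.3]{BR} says that, when $c$ is bipartite, several families of twins are counted by one number $\biCat(W)$.
At its core is the fact that the $c$-bisortable elements with $k$ descents are as numerous as the $k$-element antichains in the doubled root poset.
For other $c$ this fails: in type $A_3$, a linear $c$ has $22$ bisortable elements, against $20$ antichains.
The structure theory behind the proof also breaks down \cite[Section~4.5]{BR}, and no nonnesting counterpart is proposed there.
Here we remove the bipartite hypothesis.

One definition serves in every setting.
Let $E_c$ be the Euler form of $c$.
The \newword{head} $\hd_c(X)$ of a set $X$ of positive roots is the set of simple reflections $s$ such that $E_c(\alpha_s,\beta)>0$ for some $\beta\in X$.
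The \newword{socle} of $X$ is $\soc_c(X)=\hd_{c^{-1}}(X)$.
Clusters and noncrossing partitions determine sets of positive roots, so they have heads too.
Details are in Section~\ref{objects sec}.

In the sortable setting, we count the same objects as \cite{BR}:
\begin{itemize}
\item maximal cones of the $c$-biCambrian fan;
\item elements of the $c$-biCambrian lattice (classes of the $c$-biCambrian congruence);
\item pairs of twin $(c,c^{-1})$-sortable elements;
\item $c$-bisortable elements.
\end{itemize}
In the nonnesting setting, we count:
\begin{itemize}
\item pairs $(A,A')$ of antichains in the root poset with $\hd_c(A)=\hd_{c^{-1}}(A')$;
\item $c$-antichains in the doubled root poset, which for bipartite $c$ are just the antichains.
\end{itemize}
In the cluster and noncrossing settings, we count:
\begin{itemize}
\item pairs of a $c$-cluster $C$ and a $c^{-1}$-cluster $C'$ with $\hd_c(C)=\hd_{c^{-1}}(C')$;
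\item pairs of a $c$-noncrossing partition $x$ and a $c^{-1}$-noncrossing partition $x'$ with $\hd_c(x)=\hd_{c^{-1}}(x')$.
\end{itemize}

\begin{theorem}\label{main}
For every finite Coxeter group $W$ and every Coxeter element $c$, the problems above have the same answer, the nonnesting problems being included when $W$ is crystallographic.
In that case, for each $k$, the number of $c$-bisortable elements with $k$ descents also equals the number of $k$-element $c$-antichains.
\end{theorem}

As in \cite{BR}, the difficulty lies in reaching the nonnesting setting.
We do so by refining the equality between the noncrossing and nonnesting Narayana numbers.
Write $\Des(u)$ for the left descent set of $u$ and $\cov(u)$ for the positive roots of its cover reflections.

\begin{theorem}\label{equi}
For crystallographic $W$ and any $c$, there exists a bijection $u\mapsto A$ from $c$-sortable elements to antichains in the root poset such that
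\[|A|=\des(u),\qquad \hd_c(A)=\Des(u),\qquad \soc_c(A)=\soc_c(\cov(u)).\]
\end{theorem}

We write $\Bax(W,c)$ for the number in Theorem~\ref{main} and $\Bax(W,c;q)$ for the descent generating function of the $c$-bisortable elements.
For bipartite $c$, the latter is $\biCat(W;q)=\sum_k\biNar_k(W)q^k$.
Proposition~\ref{formula} expresses $\Bax(W,c;q)$ as a quadratic form in the Narayana polynomials of parabolic subgroups.
We also determine its extremes.
Call a vertex of the Coxeter diagram \newword{transit} if it is neither initial nor final in $c$.

\begin{theorem}\label{extremes}
Let $W$ be a finite Coxeter group.
\begin{enumerate}[\rm(1)]
\item The polynomial $\Bax(W,c;q)-\biCat(W;q)$ has nonnegative coefficients, and it is zero if and only if $c$ is bipartite.
\item For irreducible $W$, the element $c$ maximizes $\Bax(W,c)$ if and only if every vertex of degree at least $2$ is transit and, in types D and E, the one edge at the branch vertex that is oriented differently from the other two (inward or outward) lies on a longest branch.
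\end{enumerate}
\end{theorem}

In type A the maximum is a Baxter number \cite[Theorem~2.10]{BR}, and in type B it is the type-B Baxter number of Dilks \cite{Dilks}.
We therefore call it the \newword{$W$-Baxter number} $\Bax(W)$.
This gives a definition in all types, a possibility about which \cite[Section~2.2]{BR} is pessimistic.
Let $\Omega_k(a,b)$ count the $k$-step walks in $\mathbb N^2$ from $(a,b)$ to $(0,0)$ whose steps are $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$ and two distinguishable zero steps.

\begin{theorem}\label{values}
The $W$-Baxter numbers of the irreducible finite Coxeter groups are
\begin{align*}
\Bax(A_n)&=\Omega_n(0,0),\\
\Bax(B_n)&=2\Omega_{n-1}(0,0)+4\textstyle\sum_{y\ge1}\Omega_{n-1}(y,0),\\
\Bax(D_n)&=4\Omega_{n-2}(0,0)+2\Omega_{n-2}(1,1)+12\textstyle\sum_{y\ge1}\Omega_{n-2}(y,0),
\end{align*}
\[\begin{array}{c||c|c|c|c|c|c|c}
W&E_6&E_7&E_8&F_4&H_3&H_4&I_2(m)\\\hline
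\Bax(W)&3144&21648&165044&256&62&668&2m
\end{array}\]
\end{theorem}

The same method supplies the case missing from \cite[Theorem~1.5]{BR}.
The following formula proves the conjecture of \cite[Section~4.9]{BR} that $\biNar_k(D_n)$ is a polynomial in $n$ of degree $2k$ with leading coefficient $4^k/(2k)!$.

\begin{theorem}\label{D nar}
For $n\ge2$,
\[\biNar_k(D_n)=\binom{2n}{2k}-\binom{2n-2}{2k-1}-2\binom{n-2}{k-1}^2.\]
\end{theorem}

The closest earlier work on nonbipartite $c$ is in type A.
For linear $c$, twins are pairs of binary trees with opposite canopies \cite{DG,Giraudo}.
Chatel and Pilaud \cite{CP} count twin Cambrian trees for every $c$ and compare the counts; the type-A case of Theorem~\ref{extremes} at $q=1$ is theirs.
For linear $c$ in type A, Theorem~\ref{equi} is the familiar fact that noncrossing and nonnesting partitions have the same distribution of openers and closers.
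See \cite{KZ}, and see \cite{RuS} for versions in the other classical types.
Our transfer operators are modeled on the Motzkin path encoding behind that fact.
Later work on the bipartite case includes \cite{DL,DIRRT}.

Our proof of Theorem~\ref{equi} is by counting and does not construct a bijection.
It uses the shape of the finite Coxeter diagrams and the known equality of Narayana numbers.
We have not found a product formula for $\Bax(W,c)$.

Section~\ref{objects sec} gives the definitions and proves the parts of Theorem~\ref{main} that do not involve antichains.
In Section~\ref{arms sec}, we show that noncrossing and nonnesting objects obey the same recursion along a type-A arm of the diagram, and deduce Theorems~\ref{equi} and~\ref{main}.
In Section~\ref{baxter sec}, we apply the recursion to pairs and prove the remaining theorems.

\section{Twin objects for an arbitrary Coxeter element}\label{objects sec}

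\subsection{Heads and socles}
Let $S$ be the set of simple reflections of $W$.
Let $\Phi\subset V$ be a reduced root system for $W$, with invariant inner product $K$, positive roots $\Phi^+$ and simple roots $\Delta=\{\alpha_s:s\in S\}$.
Put $\alpha_s^\vee=2\alpha_s/K(\alpha_s,\alpha_s)$ and $a_{st}=K(\alpha_s^\vee,\alpha_t)$.
We write $\beta_s$ for the coefficient of $\alpha_s$ in $\beta$, and $\supp(X)$ for the set of $s$ with $\beta_s\ne0$ for some $\beta\in X$.
For crystallographic $\Phi$, the \newword{root poset} is $\Phi^+$ ordered coordinatewise.

Coxeter elements correspond to orientations of the diagram.
For adjacent $s$ and $t$, we say that $t$ \newword{precedes} $s$, and $s$ \newword{follows} $t$, if $t$ comes first in the reduced words for $c$.
A vertex is \newword{initial} if no neighbor precedes it, \newword{final} if no neighbor follows it, and \newword{turning} if it is initial or final.
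Thus $c$ is bipartite exactly when it has no transit vertices.

The \newword{Euler form} \cite[Section~3]{RS} is the bilinear form with
\begin{equation}\label{euler}
E_c(\alpha_s^\vee,\beta)=\beta_s+\sum_{t\text{ precedes }s}a_{st}\beta_t,\qquad
E_c(\beta,\alpha_s^\vee)=\beta_s+\sum_{t\text{ follows }s}a_{st}\beta_t.
\end{equation}
(Either equation implies the other.)
Its transpose is $E_{c^{-1}}$, and its restriction to a standard parabolic subsystem is the Euler form of the restriction of $c$.
If $s$ is turning, then $E_{scs}(s\beta,s\gamma)=E_c(\beta,\gamma)$.
If $s$ is initial, then
\begin{equation}\label{initial}
E_c(\alpha_s^\vee,\beta)=\beta_s\quad\text{and}\quad E_c(\beta,\alpha_s^\vee)=-(s\beta)_s.
\end{equation}
If $s$ is final, these two values are exchanged.

For $X\subseteq\Phi^+$, both $\hd_c(X)$ and $\soc_c(X)$ lie in $\supp(X)$, and $\hd_c(\alpha_s)=\soc_c(\alpha_s)=\{s\}$.
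The \newword{status} of $s$ in $X$ records whether $s\in\hd_c(X)$ and whether $s\in\soc_c(X)$.
By \eqref{initial}:
\begin{equation}\label{turning}
\parbox{0.82\textwidth}{If $s$ is turning, then one of the conditions $s\in\hd_c(X)$ and $s\in\soc_c(X)$ means $s\in\supp(X)$, and the other means $\alpha_s\in X$.}
\end{equation}

A set $X\subseteq\Phi^+$ is \newword{$c$-noncrossing} if $E_c(\beta,\gamma)\le0$ for all distinct $\beta,\gamma\in X$.
The condition is the same for $c$ and $c^{-1}$.
A pair $\{\alpha_s,\beta\}$ is $c$-noncrossing exactly when $s\notin\hd_c(\beta)\cup\soc_c(\beta)$.

\subsection{Sortable elements and noncrossing sets}
Let $\inv(w)=\{\beta\in\Phi^+:w^{-1}\beta\notin\Phi^+\}$.
The weak order is containment of these sets.
Writing $t_\beta$ for the reflection in $\beta$, we have $\cov(w)=\{\beta\in\Phi^+:w\text{ covers }t_\beta w\}$, $\des(w)=|\cov(w)|$ and $\Des(w)=\{s\in S:s\le w\}$.
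Put $\br s=S\setminus\{s\}$, and let $w_{\br s}\in W_{\br s}$ be the element with inversion set $\inv(w)\cap\Phi_{\br s}$.
We use the following facts, in which $s$ is initial in $c$.

\begin{enumerate}[(S1)]
\item An element $u\not\ge s$ is $c$-sortable if and only if it is an $sc$-sortable element of $W_{\br s}$.
An element $u\ge s$ is $c$-sortable if and only if $su$ is $scs$-sortable \cite[Section~2]{R1}.
\item The $c$-sortable elements form a sublattice of $W$ containing $S$.
They are the bottom elements of the classes of the Cambrian congruence $\Theta_c$.
The class of $w$ is an interval $[\pidown^c(w),\piup_c(w)]$, and $\pidown^c(w)$ is the largest $c$-sortable element below $w$.
The map $w\mapsto ww_0$ carries $\Theta_c$ to $\Theta_{c^{-1}}$ \cite[Section~1]{R2}.
\item For $c$-sortable $u$, the chambers in the class of $u$ fill a simplicial cone $\Cone_c(u)\subset V^*$.
Its inward normals form a set $C_c(u)$ of roots, equal to $\{\alpha_s\}\cup C_{sc}(u)$ if $u\not\ge s$ and to $sC_{scs}(su)$ if $u\ge s$.
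The negative roots in $C_c(u)$ are the negatives of the roots in $\cov(u)$ \cite[Sections~5--6]{RS}.
\item Let $u$ be $c$-sortable.
Then $u_{\br s}$ is $sc$-sortable, and if $\alpha_s\in\cov(u)$, then $u=s\vee u_{\br s}$.
If $t$ is final and $u\ge t$, then $\alpha_t\in\cov(u)$ \cite[Propositions~3.13, 5.3 and~5.4]{RS}.
For $x\in W_{\br s}$, we have $\cov(s\vee x)=\{\alpha_s\}\cup\cov(x)$ \cite[Lemma~2.8]{R2}.
\end{enumerate}

By (S2), $\Des$ is constant on $\Theta_c$-classes.
By (S3), if $\beta\in\cov(w)$ and the elements $w$ and $t_\beta w$ lie in different classes, with bottom elements $u$ and $u'$, then
\begin{equation}\label{wall}
\beta\in\cov(u)\quad\text{and}\quad\beta\in C_c(u').
\end{equation}
For $c$-sortable $u$, let $u^*=\piup_c(u)w_0$.
This element is $c^{-1}$-sortable, with $\inv(u^*)=\Phi^+\setminus\inv(\piup_c(u))$ and $C_{c^{-1}}(u^*)=-C_c(u)$.

In simply-laced types, the next two results are facts about torsion classes of quiver representations \cite{IT}, which is also the origin of the words head and socle.
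For Lemma~\ref{inv lemma}(2), see \cite[Section~6.2.3]{STW}.
We give proofs that cover all finite types.

\begin{lemma}\label{inv lemma}
Let $u$ and $u'$ be $c$-sortable.
\begin{enumerate}[\rm(1)]
\item A positive root $\gamma$ is in $\inv(u)$ if and only if $E_c(\delta,\gamma)\le0$ for every positive root $\delta\in C_c(u)$.
\item The set $\inv(u)\cap\inv(u')$ is the inversion set of an element of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $s$ initial, and induct on the rank and on the length of $u$.

(1) If $u\not\ge s$, then the inequality for $\delta=\alpha_s$ says that $\gamma_s=0$, and we finish by induction on rank.
Suppose $u\ge s$, so that $\inv(u)=\{\alpha_s\}\cup s\inv(su)$.
Since $\alpha_s\notin\cov(su)$, the positive roots of $C_c(u)$ are the roots $s\delta'$ with $\delta'\in C_{scs}(su)$ positive and different from $\alpha_s$.
For $\gamma=\alpha_s$, both conditions hold, by \eqref{initial}.
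For $\gamma\ne\alpha_s$, we have $E_c(s\delta',\gamma)=E_{scs}(\delta',s\gamma)$.
The omitted inequality $E_{scs}(\alpha_s,s\gamma)\le0$ holds automatically, because $s$ is final in $scs$.
We finish by induction on length.

(2) If $u,u'\ge s$, then by induction $\inv(su)\cap\inv(su')=\inv(x)$ for some $x\not\ge s$, and $\inv(u)\cap\inv(u')=\inv(sx)$.
Otherwise the intersection lies in $\Phi_{\br s}$ and is unchanged when we pass to $u_{\br s}$ and $u'_{\br s}$.
\end{proof}

\begin{proposition}\label{cov bij}
The map $\cov$ is a bijection from $c$-sortable elements to $c$-noncrossing sets.
For $c$-sortable $u$, we have $\Des(u)=\hd_c(\cov(u))$, and $\Des(u)$ is disjoint from $\soc_c(\cov(u)\setminus\Delta)$.
\end{proposition}
\begin{proof}
Lemma~\ref{inv lemma}(1), applied to $u^*$, says that $\gamma\in\inv(\piup_c(u))$ if and only if $E_c(\gamma,\beta)>0$ for some $\beta\in\cov(u)$.
Hence $\cov$ is injective, and taking $\gamma$ simple gives $\Des(u)=\hd_c(\cov(u))$.
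If $\beta\in\cov(u)$ is not simple, then $u'=\pidown^c(t_\beta u)$ has $\Des(u')=\Des(u)$, and $\beta\in C_c(u')$ by \eqref{wall}.
Lemma~\ref{inv lemma}(1) for $u'$ then shows that $\soc_c(\beta)$ misses $\Des(u)$.

We show by induction on rank and length that $\cov(u)$ is $c$-noncrossing.
Let $s$ be initial.
If $u\not\ge s$, use induction on rank.
If $\alpha_s\in\cov(u)$, then $\cov(u)=\{\alpha_s\}\cup\cov(u_{\br s})$, and induction on rank applies again, since $s$ is not in the support of $\cov(u_{\br s})$.
Otherwise $\cov(u)=s\cov(su)$ by (S3), and we use induction on length.

Finally, let $X$ be a nonempty $c$-noncrossing set.
Extend a reduced word $s_1\cdots s_n$ for $c$ periodically, and let $m$ be least such that $s_m\cdots s_1X$ contains a negative root.
It exists because $c$ fixes no nonzero vector, so that each $c$-orbit sums to zero.
We induct on the rank and then on $m$, with $s=s_1$.
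If $X\setminus\{\alpha_s\}\subseteq\Phi_{\br s}$, then this set is $\cov(x)$ for an $sc$-sortable $x$, and $X$ is $\cov(x)$ or $\cov(s\vee x)$.
Otherwise some $\beta\in X\setminus\{\alpha_s\}$ has $E_c(\alpha_s,\beta)>0$, so $\alpha_s\notin X$.
By induction, $sX=\cov(x)$ for an $scs$-sortable $x$.
As $\alpha_s\notin sX$, (S4) gives $x\not\ge s$.
Thus $sx$ is $c$-sortable, and $\cov(sx)\setminus\{\alpha_s\}=X$ by (S3).
The set $\cov(sx)$ is $c$-noncrossing and contains $\beta$, so it does not contain $\alpha_s$.
\end{proof}

\subsection{Twin sortable elements}
The \newword{$c$-biCambrian congruence} is $\Theta_c\wedge\Theta_{c^{-1}}$.
Its quotient is the \newword{$c$-biCambrian lattice}, and the bottom elements of its classes are \newword{$c$-bisortable}.
A $c$-sortable $u$ and a $c^{-1}$-sortable $v$ are \newword{twins} if the $\Theta_c$-class of $u$ meets the $\Theta_{c^{-1}}$-class of $v$.
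The four sortable problems are equivalent by definition \cite[Section~2.3]{BR}, and the biCambrian lattice is the set of twin pairs, ordered componentwise.

Reading and Thummar \cite[Theorem~4.1.4]{RT} show that the join of $\Theta_c$ and $\Theta_{c^{-1}}$ has the fibers of $\Des$ as its classes.
We need the stronger statement that two opposite classes in the same fiber always meet.

\begin{proposition}\label{twins}
A $c$-sortable element $u$ and a $c^{-1}$-sortable element $v$ are twins if and only if $\Des(u)=\Des(v)$.
The corresponding $c$-bisortable element $w=u\vee v$ has
\[\des(w)=|\cov(u)\setminus\Delta|+|\cov(v)\setminus\Delta|+|\cov(u)\cap\cov(v)\cap\Delta|.\]
\end{proposition}
\begin{proof}
Twins have equal descent sets, since $\Des$ is constant on classes.
Conversely, suppose $\Des(u)=\Des(v)$.
The element $v^*=\piup_{c^{-1}}(v)w_0$ is $c$-sortable, with $\Des(v^*)=S\setminus\Des(v)$.
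By Lemma~\ref{inv lemma}(2), $\inv(u)\cap\inv(v^*)$ is an inversion set.
It contains no simple root, so it is empty.
Thus $u\le\piup_{c^{-1}}(v)$, and $u\vee v$ lies in the class of $v$.
By symmetry it lies in the class of $u$, and it is below every other element of both classes.

If $\beta\in\cov(w)$, then $t_\beta w$ leaves at least one of the two classes, and it leaves both if $\beta$ is simple.
By \eqref{wall}, $\des(w)$ is at most the stated sum.

For the reverse inequality, recall that the lower covers of a class in a lattice quotient correspond bijectively to the lower covers of its bottom element \cite[Proposition~2.2]{R0}.
So the elements $u_\beta=\pidown^c(t_\beta u)$, for $\beta\in\cov(u)$, are the distinct lower covers of $u$ in the Cambrian lattice.
We have $\Des(u_\beta)=\Des(u)$ for nonsimple $\beta$, and $\Des(u_{\alpha_s})=\Des(u)\setminus\{s\}$.
Define $v_\beta$ likewise.
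Among twin pairs, $(u,v)$ then covers $(u_\beta,v)$ for $\beta\in\cov(u)\setminus\Delta$ and $(u,v_\beta)$ for $\beta\in\cov(v)\setminus\Delta$.
It also covers $(u_\beta,v_\beta)$ for $\beta\in\cov(u)\cap\cov(v)\cap\Delta$, because the two intermediate pairs are not twins.
\end{proof}

\subsection{Twin noncrossing partitions and twin clusters}
The head of a $c$-noncrossing partition $x$ is the head of $\{\beta\in\Phi^+:t_\beta\le_Tx\}$, where $\le_T$ is the absolute order.
The head of a $c$-cluster is the head of its set of positive roots.
Reading \cite[Sections~6 and~8]{R1} gives bijections $\operatorname{nc}_c$ and $\cl_c$ from $c$-sortable elements to these two families.

\begin{proposition}\label{nc cl}
For $c$-sortable $u$, both $\operatorname{nc}_c(u)$ and $\cl_c(u)$ have head $\Des(u)$.
\end{proposition}
\begin{proof}
The positive roots attached to $\operatorname{nc}_c(u)$ are those in the span of $\cov(u)$.
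Since $-u^{-1}\cov(u)\subseteq\Delta$, each of them is a nonnegative combination of $\cov(u)$.
So their head is $\hd_c(\cov(u))=\Des(u)$.

Define $\nu_c(\beta)=-E_c(\,\cdot\,,\beta)$ for $\beta\in\Phi^+$, and let $\nu_c(-\alpha_t)$ be the functional $\gamma\mapsto\gamma_t$.
Then $\nu_c(\cl_c(u))$ generates $\Cone_c(u)$.
This is proved in \cite[Section~5]{RS2} for crystallographic $W$, and follows in general by induction from (S3).
Indeed, let $s$ be initial.
If $u\not\ge s$, then $\cl_c(u)=\{-\alpha_s\}\cup\cl_{sc}(u)$, and $\nu_c$ extends $\nu_{sc}$ by zero on $\alpha_s$.
If $u\ge s$, then $\alpha_s\notin\cl_{scs}(su)$ and $\cl_c(u)=\sigma_s(\cl_{scs}(su))$, where $\sigma_s$ fixes $-\alpha_t$ for $t\ne s$ and otherwise acts as $s$.
By \eqref{initial} and the invariance of the Euler form, $\nu_c(\sigma_s\beta)$ is a positive multiple of $s\nu_{scs}(\beta)$ for $\beta\ne\alpha_s$.

Now $t\in\Des(u)$ if and only if some generator of $\Cone_c(u)$ is negative on $\alpha_t$, that is, if and only if $t\in\hd_c(\cl_c(u))$.
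\end{proof}

\begin{remark}
In \cite{BR}, two $c$-clusters are twins if the cone of one meets the negative of the cone of the other in a full-dimensional set.
That definition gives $\biCat(W)$ for every $c$, which is why we replace it.
To see this, suppose the negative roots of a cluster are the $-\alpha_s$ with $s\notin J$.
Its cone is the product of a cone in $\mathbb R_{\ge0}^J$ with $\mathbb R_{\le0}^{S\setminus J}$.
Two clusters are therefore twins in this sense exactly when their sets $J$ are complementary.
The number of clusters with a given $J$ is the positive Catalan number of $W_J$, whatever $c$ is \cite[Section~9]{R1}.
\end{remark}

\subsection{Antichains and $c$-antichains in the doubled root poset}
Call a pair $(X,X')$ of sets of positive roots \newword{separated} if
\[\hd_c(X)\cup\hd_{c^{-1}}(X')\quad\text{and}\quad\soc_c(X)\cup\soc_{c^{-1}}(X')\]
are disjoint.
This forces $X$ and $X'$ to contain no simple roots.
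Write $F(X,X')$ for the set of vertices lying in neither of the displayed sets.

The doubled root poset is the root poset glued to its dual along $\Delta$.
A subset of it is a triple $(A,A',M)$, where $A$ and $A'$ are the nonsimple roots in the upper and lower halves and $M\subseteq S$ indexes the simple roots.
It is a \newword{$c$-antichain} if $A$ and $A'$ are antichains, $(A,A')$ is separated, and $M\subseteq F(A,A')$.
For bipartite $c$, \eqref{turning} shows that the last two conditions say that $\supp(A)$, $\supp(A')$ and $M$ are pairwise disjoint.
So in that case the $c$-antichains are exactly the antichains.

\begin{example}
For $c=s_1s_2s_3$ in type $A_3$, the root $\alpha_i+\cdots+\alpha_j$ has head $\{s_i\}$ and socle $\{s_j\}$.
There are eleven $c$-antichains of size two.
Three consist of two simple roots, and six consist of a nonsimple root and one simple root.
The other two have $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$ in opposite halves.
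The size generating function is $1+9q+11q^2+q^3$.
\end{example}

\begin{proposition}\label{separated}
For every $W$ and $c$,
\begin{equation}\label{sep sum}
\Bax(W,c;q)=\sum q^{|X|+|X'|}(1+q)^{|F(X,X')|},
\end{equation}
summed over separated pairs $(X,X')$ of $c$-noncrossing sets.
The same sum over separated pairs of antichains counts $c$-antichains by size.
\end{proposition}
\begin{proof}
To twins $(u,v)$, attach $X=\cov(u)\setminus\Delta$, $X'=\cov(v)\setminus\Delta$ and $J=\Des(u)=\Des(v)$.
By Proposition~\ref{cov bij}, $J$ contains $\hd_c(X)\cup\hd_{c^{-1}}(X')$ and misses $\soc_c(X)\cup\soc_{c^{-1}}(X')$.
Conversely, given such $X$, $X'$ and $J$, the set $X\cup\{\alpha_s:s\in J\setminus\hd_c(X)\}$ is the unique $c$-noncrossing set with nonsimple part $X$ and head $J$.
The same holds for $X'$ and $c^{-1}$.
So twin pairs correspond to separated pairs together with an arbitrary subset $M=J\cap F(X,X')$ of $F(X,X')$.
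By Proposition~\ref{twins}, $\des(u\vee v)=|X|+|X'|+|M|$.
The last assertion holds by definition.
\end{proof}

\section{Arms and transfer operators}\label{arms sec}
In this section we treat two \newword{models} at once: the $c$-noncrossing sets (for any $W$) and the antichains in the root poset (for crystallographic $W$).
A set $X$ is counted with weight $q^{|X|}$.
In either model, the total weight is the Narayana polynomial $\Cat(W;q)$; see \cite[Theorem~6.1]{R1} and \cite[Section~5.2]{FR}.
By Proposition~\ref{cov bij}, Theorem~\ref{equi} says that the two models still have the same total weight when the status of every vertex is prescribed.

\subsection{Arms}
An \newword{arm} is a sequence $(r_1,\ldots,r_k)$ of distinct vertices such that each $r_i$ is joined to $r_{i+1}$ by an edge labeled $3$, and no other edge meets $r_2,\ldots,r_k$.
Write $S_0$ for the remaining vertices and $r_0$ for the set of neighbors of $r_1$ in $S_0$.
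The arm is \newword{adapted} to $c$ if the elements of $r_0$ all precede $r_1$ or all follow $r_1$.
If $r_0$ is empty, we may place it on either side of $r_1$, and treat $r_1$ as transit or turning accordingly.
Everything below is valid with either choice.

\begin{lemma}\label{arm exists}
Every vertex $r$ of degree at least $2$ is the first vertex of an adapted arm with $k\ge2$ and $r_0\ne\emptyset$.
\end{lemma}
\begin{proof}
A connected finite Coxeter diagram is either a path with at most one label greater than $3$, or a simply-laced union of three paths at a vertex.
If $r$ has degree $2$, then at least one of its two branches is a simply-laced path, and we use that branch.
If $r$ has degree $3$, then two of its neighbors lie on the same side of it in $c$, and we use the third branch.
\end{proof}

Fix an adapted arm, and scale $K$ so that $K(\alpha_{r_i},\alpha_{r_i})=2$.
For $\beta\in V$, set
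\[b_0=-\sum_{t\in S_0}a_{r_1t}\beta_t,\qquad b_i=\beta_{r_i}\ \ (1\le i\le k),\qquad b_{k+1}=0,\]
and let $d_i=b_i-b_{i+1}$ for $0\le i\le k$.
Thus $b_i=\sum_{l\ge i}d_l$.
The reflection $r_i$ fixes the coordinates in $S_0$, exchanges $d_{i-1}$ and $d_i$, and fixes the other $d_l$.

The positive roots supported on the arm are $\rho(i,j)=\alpha_{r_i}+\cdots+\alpha_{r_j}$.
Such a root has $d_{i-1}=-1$, $d_j=1$, and all other $d_l$ zero.
The remaining positive roots are permuted by $r_1,\ldots,r_k$.
All of their $d_l$ are nonnegative, since any $d_l$ can be moved to the position $d_k=b_k$.
Let $\Psi_0$ be the set of these remaining roots, and put
\[\Psi_m=\Psi_{m-1}\cup\{\rho(m,j):m\le j\le k\}\qquad(1\le m\le k).\]
Then $\Psi_k=\Phi^+$, and every root in $\Psi_m$ has $d_l\ge0$ for $l\ge m$.

Define a total order $\prec$ on $\{1,\ldots,k\}$ as follows.
For $l<l'$, set $l'\prec l$ if $r_l$ precedes $r_{l+1}$, and $l\prec l'$ otherwise.
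Let $1\le m\le k$, and let $\bar\beta$ denote $\beta$ with its coordinates at $r_{m+1},\ldots,r_k$ set to zero.
Then
\begin{equation}\label{split}
E_c(\beta,\gamma)=E_c(\bar\beta,\bar\gamma)-\sum_{\substack{l,l'\ge m\\ l\prec l'}}d_l(\beta)\,d_{l'}(\gamma).
\end{equation}
Indeed, for $m\le l<k$, the vertex $r_{l+1}$ and the edge $r_lr_{l+1}$ together contribute $-b_{l+1}(\beta)d_l(\gamma)$ if $r_l$ precedes $r_{l+1}$, and $-d_l(\beta)b_{l+1}(\gamma)$ otherwise.

\subsection{The transfer operators}
Fix a model and prescribe a status for each vertex.
For $X\subseteq\Psi_m$, let
\[Y_m(X)=\{l>m:d_l(\beta)>0\text{ for some }\beta\in X\}.\]
For $Y\subseteq\{m+1,\ldots,k\}$, let $g_m(Y)$ be the total weight of the sets $X\subseteq\Psi_m$ in the model that have $Y_m(X)=Y$ and have the prescribed statuses on $S_0\cup\{r_1,\ldots,r_m\}$.
The quantity we want is $g_k(\emptyset)$.

\begin{lemma}\label{relabel}
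The polynomial $g_m(Y)$ depends only on $y=|Y|$, so we may write it $g_m(y)$.
Moreover, $g_0(y)$ does not change if edges $r_ir_{i+1}$ (with $i\ge1$) are reoriented, or if the arm is shortened to any length $l\ge y$.
\end{lemma}
\begin{proof}
Assume $m<k$.
The reflections $r_{m+2},\ldots,r_k$ realize all permutations of $d_{m+1},\ldots,d_k$ and fix the coordinates on $S_0\cup\{r_1,\ldots,r_{m+1}\}$.
So they preserve $\Psi_m$ and the statuses on $S_0\cup\{r_1,\ldots,r_m\}$.

Given $Y$ and $Y'$ of the same size, choose a permutation taking $Y$ to $Y'$ that preserves $\prec$ on $Y$ in the noncrossing model, and preserves $<$ on $Y$ in the antichain model.
Consider roots whose $d_l$ vanish for all $l>m$ outside $Y$.
In the first case, the permutation preserves the Euler form on these roots, by \eqref{split} with $m+1$ in place of $m$.
In the second case, it preserves the root order on them, because $b_i=\sum_{l\ge i}d_l$.
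Thus $g_m(Y)=g_m(Y')$.

For $m=0$, the same argument applies when the source and target carry the orders $\prec$ of two different orientations.
Finally, for $Y=\{1,\ldots,y\}$, all roots involved are supported on $S_0\cup\{r_1,\ldots,r_y\}$.
\end{proof}

Say that $X$ \newword{opens} at $r_m$ if it contains some $\rho(m,j)$, and \newword{closes} at $r_m$ if $d_m(\beta)>0$ for some $\beta\in X$.
If $r_m$ is transit, the two values in \eqref{euler} at $s=r_m$ are $-d_{m-1}$ and $d_m$, in some order.
So the status of $r_m$ records precisely whether $X$ opens and whether $X$ closes at $r_m$.

On functions $g$ of $y\in\mathbb N$, with the convention $g(-1)=0$, define operators
\[(\oD g)(y)=g(y+1),\qquad(\oU g)(y)=g(y-1),\qquad(\oP g)(y)=\delta_{y0}\,g(0).\]
Let $\oI$ be the identity, $\oQ=\oI-\oP$ and $\oN=\oD+q\oU$.

\begin{lemma}\label{transfer}
In both models, $g_m(y)=(\oA_mg_{m-1})(y)$ for $0\le y\le k-m$, where $\oA_m$ is determined by the status of $r_m$ as follows.
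\[\begin{array}{l|c||l|c}
r_m\text{ transit}&\oA_m&r_m\text{ turning}&\oA_m\\\hline
\text{neither opens nor closes}&\oI&r_m\notin\supp(X)&\oP\\
\text{closes only}&\oD&\alpha_{r_m}\in X&q\oP\\
\text{opens only}&q\oU&r_m\in\supp(X),\ \alpha_{r_m}\notin X&\oN+(1+q)\oQ\\
\text{opens and closes}&q\oI&\text{the status excluded by \eqref{turning}}&0
\end{array}\]
\end{lemma}
\begin{proof}
Let $X\subseteq\Psi_m$ and $X_0=X\cap\Psi_{m-1}$.
The sets $X$ and $X_0$ have the same statuses on $S_0\cup\{r_1,\ldots,r_{m-1}\}$.
Suppose $X_0$ is in the model.
We determine which roots $\rho=\rho(m,j)$ can be added to it.

For antichains, the roots $\rho(m,j)$ form a chain, and none is above a root of $\Psi_{m-1}$.
For $\beta\in\Psi_{m-1}$ we have $b_m\ge\cdots\ge b_k$, so $\rho\le\beta$ if and only if $b_j(\beta)>0$.
Hence at most one $\rho$ can be added, and the condition is that $j>l$ for all $l\in Y_{m-1}(X_0)$.

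For noncrossing sets, suppose $r_{m-1}$ precedes $r_m$.
Then \eqref{split} gives
\[E_c(\beta,\rho)=\sum_{l\ge m,\ l\succeq j}d_l(\beta),\qquad
E_c(\rho,\beta)=-d_{m-1}(\beta)-\sum_{l\ge m,\ l\succ j}d_l(\beta).\]
The first value is $1$ when $\beta=\rho(m,j')$ with $j'\succ j$, so again at most one $\rho$ can be added.
For $\beta\in\Psi_{m-1}$, the second value is never positive.
So the condition is that $j\succ l$ for all $l\in Y_{m-1}(X_0)$.
If $r_{m-1}$ follows $r_m$, then replacing $c$ by $c^{-1}$ shows that the condition is $j\prec l$ for all such $l$.

Now let $Y'$ be the set of $l\ge m$ with $d_l(\beta)>0$ for some $\beta\in X$.
For given $Y'$, the sets that do not open at $r_m$ contribute $g_{m-1}(|Y'|)$.
In a set that opens, $j$ must be the appropriate extreme element of $Y'$, and $Y_{m-1}(X_0)=Y'\setminus\{j\}$.
These sets contribute $qg_{m-1}(|Y'|-1)$.
Since $Y'$ is $Y_m(X)\cup\{m\}$ if $X$ closes and $Y_m(X)$ if not, we obtain the left half of the table.
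The four cases add up to $(1+q)\oI+\oN$, whether or not $r_m$ is transit.

Suppose $r_m$ is turning.
We have $r_m\notin\supp(X)$ exactly when $Y'=\emptyset$, which gives $\oP$.
We have $\alpha_{r_m}\in X$ exactly when $X$ opens with $j=m$, and we claim that for a set that opens, this means $Y'=\{m\}$.
For antichains, $j$ is the largest element of $Y'$, so the claim is clear.
For noncrossing sets, we may assume that $m<k$ and that $r_{m-1}$ and $r_{m+1}$ both precede $r_m$.
Then $m$ is $\prec$-least in $\{m,\ldots,k\}$ while $j$ is $\prec$-greatest in $Y'$, which proves the claim.
This gives $q\oP$, and the third entry is what remains.
\end{proof}

Put $\oM=(1+q)\oI+\oN$.
For $0\le l\le k$, shorten the arm to length $l$, orient its edges $r_ir_{i+1}$ ($i\ge1$) arbitrarily, and prescribe statuses on $S_0$ only.
By Lemmas~\ref{relabel} and~\ref{transfer}, the total weight is
\begin{equation}\label{triangular}
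(\oM^lg_0)(0)=g_0(l)+\text{a fixed $\mathbb Z[q]$-linear combination of }g_0(0),\ldots,g_0(l-1).
\end{equation}
These $k+1$ totals therefore determine $g_0$.

\subsection{Counting antichains by head and socle}

\begin{proof}[Proof of Theorem~\ref{equi}]
We show that, for any prescribed statuses, the two models have the same total weight.
We induct on the number of transit vertices, over all crystallographic $W$ at once.

Suppose there are none.
By \eqref{turning}, the statuses are determined by $\supp(X)$ and $X\cap\Delta$.
In both models, $\alpha_s$ is compatible with a root $\beta\ne\alpha_s$ exactly when $\beta_s=0$.
So for $I\subseteq J\subseteq S$, the sets with support in $J$ that contain $\{\alpha_s:s\in I\}$ have total weight $q^{|I|}\Cat(W_{J\setminus I};q)$ in both models.
Inclusion-exclusion finishes this case.

Otherwise, use Lemma~\ref{arm exists} to choose an adapted arm whose first vertex is transit.
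For each $l\le k$, shorten the arm to length $l$ and reorient the edges $r_ir_{i+1}$ so that $r_1,\ldots,r_l$ are all turning.
This is possible because the arm is adapted.
The new Coxeter element has fewer transit vertices than $c$.
By induction, summing over the statuses of $r_1,\ldots,r_l$, the total \eqref{triangular} is the same in both models.
Hence $g_0$ is the same in both models.
By Lemma~\ref{transfer}, so is $g_k(0)=(\oA_k\cdots\oA_1g_0)(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N_c(J)$ count the $c$-sortable elements with left descent set $J$.
By Proposition~\ref{twins}, the sortable problems have answer $\sum_JN_c(J)N_{c^{-1}}(J)$.
Proposition~\ref{nc cl} gives the same answer for clusters and noncrossing partitions.
Theorem~\ref{equi}, for $c$ and for $c^{-1}$, gives it for pairs of antichains.
Finally, the sum \eqref{sep sum} depends only on the joint distribution of size, head and socle.
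By Theorem~\ref{equi} and Proposition~\ref{separated}, $\Bax(W,c;q)$ therefore counts $c$-antichains by size.
\end{proof}

\section{Baxter numbers and biCatalan numbers}\label{baxter sec}
In this section, $W$ is any finite Coxeter group and we use the noncrossing model.

\subsection{Dependence on the Coxeter element}
The sum \eqref{sep sum} can be organized vertex by vertex.
A pair $(X,X')$ is separated exactly when, at each vertex, neither status is ``in both head and socle,'' and the two statuses differ unless both are ``in neither.''
In that last case, the vertex carries the weight $1+q$.
At a vertex $r_m$ of an adapted arm, summing the operators $\oA_m\otimes\oA'_m$ over these pairs of statuses, with weights, gives $\oL_m=\oL^{\rm tr}$ if $r_m$ is transit and $\oL_m=\oL^{\rm turn}$ if it is turning, where
\begin{align*}
\oL^{\rm tr}&=(1+q)\,\oI\otimes\oI+\oN\otimes\oI+\oI\otimes\oN+q(\oD\otimes\oU+\oU\otimes\oD),\\
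\oL^{\rm turn}&=(1+q)(\oP\otimes\oP+\oQ\otimes\oP+\oP\otimes\oQ)+\oN\otimes\oP+\oP\otimes\oN.
\end{align*}
Thus
\begin{equation}\label{pair transfer}
\Bax(W,c;q)=\sum(1+q)^{f}\,\bigl(\oL_k\cdots\oL_1(g_0\otimes g_0')\bigr)(0,0).
\end{equation}
The sum is over the allowed pairs of status assignments on $S_0$, and $f$ is the number of vertices of $S_0$ at which both statuses are ``in neither.''
The key observation is that
\begin{equation}\label{difference}
\oL^{\rm tr}-\oL^{\rm turn}=(1+q)\,\oQ\otimes\oQ+\oN\otimes\oQ+\oQ\otimes\oN+q(\oD\otimes\oU+\oU\otimes\oD)
\end{equation}
has matrix entries in $\mathbb N[q]$.

\begin{proposition}\label{monotone}
Let $(r_1,\ldots,r_k)$ be an adapted arm with $k\ge2$, $r_0\ne\emptyset$ and $r_1$ transit.
Obtain $c'$ from $c$ by reversing the edges $r_ir_{i+1}$ for $1\le i<k$.
Then $\Bax(W,c;q)-\Bax(W,c';q)$ is nonzero and has nonnegative coefficients.
\end{proposition}
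\begin{proof}
The vertex $r_1$ is turning in $c'$, and every other vertex keeps its type.
By Lemma~\ref{relabel}, the only change in \eqref{pair transfer} is that $\oL_1$ changes from $\oL^{\rm tr}$ to $\oL^{\rm turn}$.
So \eqref{difference} gives nonnegativity.

Choose $t\in r_0$ and a nonsimple positive root $\beta$ supported on $\{t,r_1\}$, and let $\gamma=\rho(1,2)$.
We may assume that $t$ precedes $r_1$, so that $r_1$ precedes $r_2$.
Then $\beta$ has head $\{t\}$ and socle $\{r_1\}$, while $\gamma$ has head $\{r_1\}$ and socle $\{r_2\}$.
The pair $(\{\beta\},\{\gamma\})$ is therefore separated for $c$.
It is counted by the term $q\oD\otimes\oU$ of $\oL_1$, and this term occurs in \eqref{difference}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extremes}(1)]
By Lemma~\ref{arm exists} and Proposition~\ref{monotone}, we can remove the transit vertices one at a time, decreasing the polynomial at each step.
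We end at a bipartite Coxeter element.
\end{proof}

\subsection{A formula in terms of Catalan numbers}
Let $e_y$ be the indicator function of $y$.
For an adapted arm, put
\[\Gamma(a,b)=\bigl(\oL_k\cdots\oL_1(e_a\otimes e_b)\bigr)(0,0).\]
This is symmetric in $a$ and $b$.

Every connected diagram can be partitioned into at most three adapted arms.
In type A we use one arm.
For the other paths, we use the two arms starting at the ends of the edge with label greater than $3$.
In types D and E, we use the three branches, attaching the branch vertex to one of them so that its other two neighbors lie on the same side of it.

\begin{proposition}\label{formula}
Suppose the diagram is partitioned into $j$ adapted arms, with associated functions $\Gamma_1,\ldots,\Gamma_j$.
Let $W(l_1,\ldots,l_j)$ be the parabolic subgroup generated by the first $l_i$ vertices of the $i$th arm, for all $i$.
Define $g$ by the unitriangular system
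\[\bigl((\oM^{l_1}\otimes\cdots\otimes\oM^{l_j})g\bigr)(0,\ldots,0)=\Cat(W(l_1,\ldots,l_j);q),\]
where each $l_i$ runs from $0$ to the length of the $i$th arm.
Then
\[\Bax(W,c;q)=\sum_{\mathbf a,\mathbf b}g(\mathbf a)\,g(\mathbf b)\prod_{i=1}^j\Gamma_i(a_i,b_i).\]
\end{proposition}
\begin{proof}
Prescribe all statuses.
For one arm, Lemma~\ref{transfer} gives the total weight as $\sum_y\lambda(y)g_0(y)$, where $\lambda(y)=(\oA_k\cdots\oA_1e_y)(0)$ depends only on the types and statuses along that arm.
Inverting \eqref{triangular} expresses $g_0$ through the totals in which this arm is shortened and its statuses are left free.
The other arms remain adapted.
(If one of them loses its set $r_0$, we keep the empty set on the same side.)

Do this for each arm in turn.
At the end no status is prescribed, so the totals are the polynomials $\Cat(W(l_1,\ldots,l_j);q)$.
Each inversion acts on its own variable, so the original total is $\sum_{\mathbf a}g(\mathbf a)\prod_i\lambda_i(a_i)$.
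Now substitute into \eqref{sep sum}.
Summing over allowed pairs of statuses on the $i$th arm turns $\lambda_i(a_i)\lambda'_i(b_i)$ into $\Gamma_i(a_i,b_i)$.
\end{proof}

To solve for $g$ in the classical types, write $q=z^2$ and $p=z+z^{-1}$.
Let $\kappa_y=\kappa_y(l)$ be the coefficient of $x^y$ in $(p+x+x^{-1})^l$.
The reflection principle gives
\begin{equation}\label{reflection}
(\oM^lh)(0)=\sum_{y\ge0}z^{l-y}(\kappa_y-\kappa_{y+2})\,h(y)
\end{equation}
for any function $h$.
Taking $S_0=\emptyset$ in \eqref{triangular} gives $\Cat(A_l;q)=(\oM^le_0)(0)=z^l(\kappa_0-\kappa_2)$.
We also use the standard formulas \cite[Section~5.2]{FR}
\[\Cat(B_l;q)=\sum_i\tbinom li^2q^i=z^l\kappa_0,\qquad \Cat(D_n;q)=\Cat(B_n;q)-nq\Cat(A_{n-2};q).\]

\subsection{The type-D biNarayana numbers}
Here $D_2=A_1\times A_1$ and $D_3=A_3$.
Define $\phi(0)=p^2$, $\phi(y)=3p$ for odd $y$, and $\phi(y)=p^2+2$ for even $y\ge2$.
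Put $h_D(y)=z^{y+2}\phi(y)$.

\begin{lemma}\label{hD}
For all $l\ge0$, we have $(\oM^lh_D)(0)=\Cat(D_{l+2};q)$.
\end{lemma}
\begin{proof}
By \eqref{reflection}, the left side is $z^{l+2}(p^2\kappa_0+3p\kappa_1+2\kappa_2)$.
Also $\Cat(B_{l+2};q)=z^{l+2}((p^2+2)\kappa_0+4p\kappa_1+2\kappa_2)$.
So it suffices to show that $2\kappa_0+p\kappa_1=(l+2)(\kappa_0-\kappa_2)$.
The Laurent polynomial $G=(p+x+x^{-1})^l$ satisfies $(p+x+x^{-1})\,xG'=l(x-x^{-1})G$.
Comparing coefficients of $x$ gives the required identity.
\end{proof}

Suppose the two short branches of $D_n$ lie on the same side of the branch vertex.
We use two arms of length $1$ and one of length $n-2$.
An arm of length $1$ has $\Gamma(0,0)=1+q$, $\Gamma(1,0)=1$ and $\Gamma(1,1)=0$.
By Lemma~\ref{hD}, the function $g$ of Proposition~\ref{formula} is
\begin{gather*}
g(0,0,\cdot)=e_0,\qquad g(1,0,\cdot)=g(0,1,\cdot)=qe_1,\\
g(1,1,\cdot)=h_D-(1+q)^2e_0-2q(1+q)e_1.
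\end{gather*}
With $\Gamma$ denoting the function of the long arm, we obtain
\begin{equation}\label{type D}
\Bax(D_n,c;q)=(1+q)^2\Gamma(0,0)+2q^2\Gamma(1,1)+2\sum_{y\ge1}h_D(y)\Gamma(y,0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{D nar}]
Let $c$ be bipartite and $l=n-2$, so that all $\oL_i$ equal $\oL^{\rm turn}$.
This operator kills $e_1\otimes e_1$, so $\Gamma(1,1)=0$.
It acts on $e_y\otimes e_0$, for $y\ge1$, as $\oM\otimes\oI$.
It sends $e_0\otimes e_0$ to $(1+q)e_0\otimes e_0+q(e_1\otimes e_0+e_0\otimes e_1)$.
By induction on $l$, it follows that $\Gamma(y,0)=z^{l-y}\kappa_y$.

The sums of $\kappa_y$ over all even integers and over all odd integers are $\frac12((p+2)^l\pm(p-2)^l)$.
So \eqref{type D} gives
\begin{align*}
\biCat(D_n;q)&=z^n\Bigl((p^2+2)\sum_{y\text{ even}}\kappa_y+3p\sum_{y\text{ odd}}\kappa_y-2\kappa_0\Bigr)\\
&=\tfrac12z^n\bigl((p+1)(p+2)^{n-1}+(p-1)(p-2)^{n-1}\bigr)-2q\sum_i\tbinom{n-2}i^2q^i.
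\end{align*}
The first term is the even part of
\[(1+z+z^2)(1+z)^{2n-2}=(1+z)^{2n}-z(1+z)^{2n-2}.\]
Taking the coefficient of $q^k=z^{2k}$ completes the proof.
\end{proof}

\subsection{The $W$-Baxter numbers}

\begin{proof}[Proof of Theorems~\ref{extremes}(2) and~\ref{values}]
Set $q=1$.
If a vertex of degree at least $2$ is turning, then reversing an arm from Lemma~\ref{arm exists} strictly increases $\Bax(W,c)$, by Proposition~\ref{monotone}.
So in a maximizer all such vertices are transit.
If the diagram is a path, this determines $c$ up to inversion.
In types D and E, it leaves the choice of the \newword{lone branch}, the one whose edge at the branch vertex is oriented differently from the other two.

By \eqref{difference}, $\oL^{\rm tr}$ and $\oL^{\rm turn}$ give the same value at $(0,0)$, so we may use $\oL^{\rm tr}$ at the last vertex of an arm as well.
Hence every arm of length $k$ has $\Gamma=\Omega_k$.

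In type A, we have $g=e_0$.
In type B, \eqref{reflection} shows that the constant function $2$ gives the numbers $\Cat(B_{l+1})$.
So $g(0,\cdot)=e_0$ and $g(1,\cdot)=2-2e_0$.
Proposition~\ref{formula} now yields the first two formulas of Theorem~\ref{values}.

In type D with the long branch lone, we have $h_D=(4,6,6,\ldots)$, and \eqref{type D} is the third formula.
In $D_4$ the three choices are symmetric, so let $n\ge5$ and abbreviate $\Omega_{n-3}(a,b)$ to $\Omega_{ab}$.
Expanding by the first step of the walk, half of that formula is
\[10\Omega_{00}+30\Omega_{10}+26\Omega_{20}+14\Omega_{11}+14\Omega_{21}+\sum_{y\ge3}(24\Omega_{y0}+12\Omega_{y1}).\]
If a short branch is lone, the arms have lengths $2$, $1$ and $n-3$.
The numbers $\Cat(D_{l+3})$ come from $\oM h_D=(14,22,24,24,\ldots)$.
Solving for $g$, we find $g(a,0,\cdot)=e_a$, $g(0,1,\cdot)=0$, and
\[g(1,1,\cdot)=(1,2,1,0,\ldots),\qquad g(2,1,\cdot)=(0,6,18,24,24,\ldots).\]
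The nonzero values of $\Omega_2(a,b)$ with $a\ge b$ are $6,5,1,2$, at $(0,0),(1,0),(2,0),(1,1)$.
So half of $\Bax(D_n,c)$ is
\[11\Omega_{00}+28\Omega_{10}+25\Omega_{20}+6\Omega_{11}+2\Omega_{21}+\sum_{y\ge3}24\Omega_{y0}.\]
The first expression exceeds the second by at least $2\Omega_{10}-\Omega_{00}+\Omega_{20}$.
This is positive: $\Omega_{20}>0$, and
\[\Omega_{00}=2\Omega_{n-4}(0,0)+2\Omega_{n-4}(1,0)\le2\Omega_{10}.\]

The remaining types are finite evaluations of Proposition~\ref{formula}, from the known Catalan numbers.
With two arms, $g(0,0)=1$ and $g$ vanishes elsewhere on the two axes.
The other values are as follows.
\begin{itemize}
\item For $I_2(m)$: $g(1,1)=m-2$.
\item For $F_4$: $g(1,1)=g(1,2)=g(2,1)=2$ and $g(2,2)=32$.
\item For $H_3$ and $H_4$: $g(1,1)=3$, $g(1,2)=10$ and $g(1,3)=150$.
\end{itemize}
For $E_n$ with a longest branch lone, the arms have lengths $1$, $2$ and $n-3$.
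We find $g(0,b,\cdot)=e_b$, $g(1,0,\cdot)=e_1$, and
\[g(1,1,\cdot)=(0,2,6,6,6,6),\qquad g(1,2,\cdot)=(0,1,18,97,504,4662).\]
Evaluating the formula for this choice, and in the same way for the other choices, gives the following values of $\Bax(E_n,c)$.
\[\begin{array}{c||c|c|c}
\text{length of the lone branch}&E_6&E_7&E_8\\\hline
1&2736&17004&121596\\
2&3144&20128&143854\\
n-4&3144&21648&165044
\end{array}\]
In each column, the maximum occurs exactly for a longest branch.
\end{proof}

\begin{remark}
As a check, one can use the same functions $g$ with $\oL^{\rm turn}$ at every vertex.
Proposition~\ref{formula} then returns $1700$, $8872$, $54066$, $196$, $56$ and $550$ for $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$, in agreement with \cite[Theorem~1.4]{BR}.
\end{remark}

\end{document}
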